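# Invariant Reeb orbits: a short proof in the analytic and isometric cases, and a gap in the general case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merry and Naef stated that, under a homological growth condition, every strict contactomorphism contact isotopic to the identity has infinitely many invariant Reeb orbits. We show that the local bound on which their proof rests is false. We then give a short, independent proof of their statement in two cases. The first is when no closed invariant orbit has infinitely many infinitely degenerate return maps, which covers all real-analytic data. The second is when the contactomorphism preserves a Riemannian metric, which covers their Finsler and magnetic applications. **We do not prove the statement for arbitrary smooth data, and we do not disprove it.**

## 1. Introduction

Let $(W,\lambda)$ be a Liouville domain of dimension $2n$, with boundary $\Sigma$, contact form $\alpha=\lambda|_\Sigma$ and Reeb flow $R^t$. Throughout, $\varphi:\Sigma\to\Sigma$ satisfies $\varphi^*\alpha=\alpha$ and is contact isotopic to the identity. The isotopy need not preserve $\alpha$. The map $\varphi$ commutes with $R^t$. A Reeb orbit is *invariant* if $\varphi R^\tau$ fixes it pointwise for some $\tau\ne0$.

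As in [MN], homology has coefficients in $\mathbb Z_2$. Consider two hypotheses.

**(G)** Weigel's growth rate [We] satisfies
$$\Gamma_+(W)=\limsup_{b\to\infty}\frac{\log\operatorname{rank}\big(RFH^{(-\varepsilon,b)}\to RFH^{(-\varepsilon,\infty)}\big)}{\log b}>1 .$$

**(B)** $W$ is a fibrewise star-shaped domain in $T^*Q$, where $Q$ is closed and connected, and $\limsup_{j\to\infty}\dim H_j(\Lambda Q)=\infty$.

The main statement of Merry and Naef [MN, Theorems 1.1 and 1.5] is that either hypothesis forces infinitely many invariant orbits.

### Previous results

Gromoll and Meyer [GM] proved the prototype for closed geodesics. Grove and Tanaka [GT, Ta] treated Riemannian isometries, and Lu [Lu] treated Finsler isometries. These results require the isometry only to be homotopic to the identity. McLean [Mc] and Hryniewicz and Macarini [HM] treated Reeb flows with $\varphi=\mathrm{id}$. Mazzucchelli [Ma] posed the problem of invariant Reeb orbits. For general $\varphi$, the only argument I know is that of [MN].

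### Return germs

Put $d=2n-2$. Let $\gamma$ be a closed invariant orbit of minimal period $T$. The nonnegative $\tau$ for which $\varphi R^\tau$ fixes $\gamma$ pointwise form a progression
$$\tau_{\gamma,k}=\eta+kT,\qquad k\ge0 .$$
Near $p=\gamma(0)$ choose coordinates $(z,t)\in\mathbb R^d\times\mathbb R$ with $\alpha=dt+\lambda_0$, where $\lambda_0=\frac12\sum(x_i\,dy_i-y_i\,dx_i)$. A strict contactomorphism fixing $p$ has the form
$$(z,t)\mapsto(B(z),\,t+\beta(z)),\tag{1}$$
where $B$ is a symplectic germ at $0$. Let $A$ and $P$ be the germs obtained from $\varphi R^\eta$ and $R^T$. Then $\varphi R^{\tau_{\gamma,k}}$ gives
$$B_{\gamma,k}=AP^k .$$

A germ $B$ has *finite type* if $|B(z)-z|\ge c|z|^N$ near $0$, for some $c>0$ and some integer $N$. It is *infinitely degenerate* if $0$ is an isolated fixed point but $B$ is not of finite type. By Łojasiewicz's inequality, an analytic germ is never infinitely degenerate.

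### What is new

**Theorem 1.** *Assume (G) or (B). Then $\varphi$ has infinitely many invariant Reeb orbits in each of the following cases.*

*(a) For every closed invariant orbit $\gamma$, only finitely many $B_{\gamma,k}$ are infinitely degenerate. This is automatic if $\alpha$ and $\varphi$ are real analytic.*

*(b) $\varphi$ preserves some Riemannian metric on $\Sigma$.*

Write $\mu(B)$ for the total dimension of the local Floer homology of $B$ at $0$. The proof in [MN] rests on their Corollary 5.6. It asserts that $\mu(AP^k)$ is bounded whenever $DA(0)$ and $DP(0)$ commute and $0$ is an isolated fixed point of every $AP^k$. This is false.

**Theorem 2.** *There are integers $k_j\to\infty$ with the following property. For every sequence of positive integers $N_j$, there are commuting compactly supported Hamiltonian diffeomorphisms $A,P$ of $\mathbb R^4$ such that $0$ is an isolated fixed point of $P$ and of every $AP^k$, $k\geq 0$, and*
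$$\mu(AP^{k_j})\ge N_j .$$

To my knowledge, the unrestricted statement therefore has no valid proof at present.

We use no result of [MN]. Section 3 reduces the statement to a bound on $\mu(B_{\gamma,k})$, for arbitrary smooth data. It uses ordinary Hamiltonian Floer homology and replaces Sections 2–4 and 6 of [MN]. It needs no extended phase space, no new compactness or transversality theorem, and no deformation of the symplectic form. Sections 4 and 5 prove the bound in cases (a) and (b). Section 6 proves Theorem 2.

## 2. Standard facts

Our conventions are $\iota_{X_H}d\lambda=-dH$ and $\mathcal A_H(x)=\int x^*\lambda-\int H\,dt$. The completion of $W$ contains $\Sigma\times(0,\infty)$, where $\lambda=r\alpha$. Hamiltonians whose Floer homology we take are linear in $r$ at infinity, with slope not a Reeb period. Endpoints of action windows are always chosen outside the relevant action spectra, which have measure zero.

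**(F1)** Suppose $H=K$ outside a compact set and $|H-K|<\ell$. By continuation, the natural map
$$HF^{(a-\ell,b-\ell)}(H)\to HF^{(a+\ell,b+\ell)}(H)$$
factors through $HF^{(a,b)}(K)$. Symplectic homology is $SH^{(a,b)}=\varinjlim HF^{(a,b)}(H)$, the limit being over $H$ negative on $W$. For finite $b$, $SH^{(-\infty,b)}$ is finite dimensional. See [Vi] and [CFO, §2].

**(F2)** For $0<a<b$, $RFH^{(a,b)}\cong SH^{(a,b)}$, compatibly with changes of window. In a bounded window, $RFH$ is finite dimensional [CFO].

**(F3)** For a fibrewise star-shaped domain in $T^*Q$, we have $SH_*\cong H_*(\Lambda Q)$. The grading is the one defined by the vertical Lagrangian distribution [AS, Ab].

Up to a shift of degree, the local Floer homology of an isolated one-periodic orbit depends only on the germ of the time-one map. We use the following properties, from [Gi, §3] and [GG].

**(L1)** $\mu$ is constant along a smooth family of germs for which $0$ is a uniformly isolated fixed point. It is multiplicative under Cartesian products, and equals $1$ for a nondegenerate germ.

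**(L2)** $\mu(B)$ is at most the number of fixed points near $0$ of any sufficiently small nondegenerate symplectic perturbation of $B$.

**(L3)** If the orbits with action in $(a,b)$ are isolated, then $\dim HF_j^{(a,b)}$ is at most the sum of the dimensions of their local homologies in degree $j$.

**(L4)** Suppose $0$ is an isolated fixed point of $B$, and $DB(0)$ and $DB(0)^q$ have the same generalized $1$-eigenspace, where $q\ge1$. Then $\mu(B^q)=\mu(B)$ [GG, Theorem 1.1]. We use this only in case (b).

**(L5)** Suppose $F(0)=0$, and $0$ is an isolated critical point of $F$ with zero Hessian. Then, up to a shift, the local Floer homology of $\phi_F^1$ is the local Morse homology of $F$. The latter is $H_*(Y,Y\setminus\{0\})$, where $Y$ is the part of $\{F\le0\}$ in a small ball [Ch, Chapter I].

Finally, the flow $\phi^t$ of any vector field $X$ satisfies
$$\phi^t(z)-z=\Big(\int_0^tD\phi^s(z)\,ds\Big)X(z).\tag{2}$$
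So wherever this matrix is invertible, the fixed points of $\phi^t$ are the zeros of $X$.

## 3. Reduction to a local bound

**Proposition 3.** *Suppose $\varphi$ has finitely many invariant orbits. Then $0$ is an isolated fixed point of $B_{\gamma,k}$ for each closed invariant $\gamma$ and all large $k$. If each sequence $\mu(B_{\gamma,k})$ is bounded, then both (G) and (B) fail.*

**Proof.** A nonclosed invariant orbit is fixed by $\varphi R^\tau$ for only one $\tau$. So there is $\tau_0>0$ such that, for $\tau>\tau_0$, all fixed points of $\varphi R^\tau$ lie on the finitely many closed invariant orbits.

By (1), a fixed point $z$ of $B_{\gamma,k}$ gives a fixed point of $\varphi R^\tau$ with $\tau=\tau_{\gamma,k}-\beta(z)$. This proves the first assertion. Now assume that $\mu(B_{\gamma,k})\le M$ whenever $\tau_{\gamma,k}>\tau_0$.

**Step 1: a Hamiltonian that detects invariant orbits.** The use of lifted contact isotopies follows [AM, MU].

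Choose a contact isotopy from the identity to $\varphi$, stationary near $t=0,1$. It lifts to $\Sigma\times(0,\infty)$ as the flow of a Hamiltonian $r\,l_t(x)$. Cut this Hamiltonian off away from the trajectories that start in $Z=\Sigma\times[1,2]$. We obtain a compactly supported $L$ with $\phi_L^1(x,r)=(\varphi x,r)$ on $Z$. The function
$$S_L(y)=\int_0^1\big(\lambda(X_{L_t})-L_t\big)(\phi_L^ty)\,dt$$
is bounded, and it vanishes on $Z$ by homogeneity. Fix
$$\ell>\max|L|+\max|S_L|,\qquad a>2\tau_0+1+\ell .$$

We compute $SH$ with a cofinal sequence of Hamiltonians $H$ of the following form. On $W$, $H$ is a constant in $(-1,0)$. For $r\ge1$, $H=h(r)$, where $h''>0$ on an interval $(1,r_1)$ with $r_1\le2$, and $h'$ is a constant $\kappa$ on $[r_1,\infty)$. We set $h'=0$ on $W$.

Put $S_H=\lambda(X_H)-H$. For $r\geq1$ this is $rh'-h$, whose derivative is $rh''$. Hence
$$h'\le S_H\le2h'+1.\tag{3}$$

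Let $K=H\#L$, that is, $K_t=H+L_t\circ\phi_H^{-t}$. Its flow is $\phi_H^t\phi_L^t$. It equals $H$ outside a compact set, and $|K-H|<\ell$. Since $(\phi_H^t)^*\lambda=\lambda+t\,dS_H$, a fixed point $y$ of $\Phi=\phi_K^1$ has action $S_H(y)+S_L(y)$.

Let $b>a$, and take $\kappa>b+\ell$. If a fixed point has action in $(a,b)$, then (3) gives $\tau_0<h'<\kappa$ there. So it lies in the region $1<r<r_1$, where
$$\Phi(x,r)=(\varphi R^{h'(r)}x,\,r).$$
Thus the fixed points with action in $(a,b)$ form finitely many isolated circles
$$\gamma\times\{r_0\},\qquad h'(r_0)=\tau_{\gamma,k}\in(\tau_0,b).$$
There is at most one circle for each pair $(\gamma,k)$.

**Step 2: replace each circle by two points.** We use the perturbation of [CFHW], which here needs no nondegeneracy.

Transport the coordinates (1) from $\gamma(0)$ to $\gamma(T/2)$ by $R^{T/2}$. Near $\gamma$, choose a function $\theta$ with values in $\mathbb R/T\mathbb Z$ such that $\theta(\gamma(t))=t$. Arrange that $\theta=t$ in the first coordinate box and $\theta=t+T/2$ in the second. Then $d\theta(R)>0$ near $\gamma$, where $R$ is the Reeb field.

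Put $m(\theta)=\cos(2\pi\theta/T)$. Cut this function off in a small neighbourhood of the circle containing no other fixed point of $\Phi$. Let $\Psi$ be its Hamiltonian flow at a small time $\epsilon>0$.

By compactness, all fixed points of $\Phi\Psi$ in the support lie close to the circle, where the cutoff plays no role. There the flow of $m$ preserves $\theta$ and satisfies
$$\dot r=-m'(\theta)\,d\theta(R).$$
Since $\Phi$ preserves $r$, a fixed point of $\Phi\Psi$ must have $m'(\theta)=0$. It is then fixed by $\Psi$, and hence by $\Phi$. So exactly two fixed points remain: $(\gamma(0),r_0)$ and $(\gamma(T/2),r_0)$.

Do this for all the circles. Compose $K$ with the resulting small Hamiltonian using $\#$, after a time reparametrization. We get a Hamiltonian $K'$ with time-one map $\Phi\Psi$ and $|K'-H|<\ell$. Its orbits with action in $(a,b)$ are given by these pairs of points.

**Step 3: each of the two points has $\mu=\mu(B_{\gamma,k})$.** Compare [Mc, HM] for $\varphi=\mathrm{id}$.

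Write $B=B_{\gamma,k}$. In the coordinates $w=\sqrt r\,z$, $t$ and $u=r-r_0$, the symplectic form is $d\lambda_0(w)+du\wedge dt$. We have
$$\Phi(w,t,u)=(B^{[u]}(w),\,t+\sigma(w,u),\,u),\qquad \Psi(w,t,u)=(w,\,t,\,u-\epsilon m'(t)).$$
Here $B^{[u]}(w)=\sqrt r\,B(w/\sqrt r)$, $\sigma(0,u)=h'(r_0+u)-h'(r_0)$, and $m(t)=\pm\cos(2\pi t/T)$. For $0\le\nu\le1$ set
$$\Phi_\nu(w,t,u)=\big(B^{[\nu u]}(w),\ t+\nu\sigma(w,\nu u)+(1-\nu)u,\ u\big).$$
For $\nu>0$, this is $\Phi$ conjugated by $(t,u)\mapsto(t/\nu,\nu u)$ and followed by a shear. So every $\Phi_\nu$ is symplectic.

Consider a fixed point of $\Phi_\nu\Psi$ near the origin. The last coordinate gives $t=0$. The first then gives $w=0$. The second gives $u=0$, because $h''>0$. So the origin is uniformly isolated.

The map $\Phi_0\Psi$ is the product of $B^{[0]}$ with a planar germ, which is nondegenerate because $m''(0)\ne0$. The germ $B^{[0]}$ is joined to $B$ by rescalings. The claim follows from (L1).

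**Step 4: (G) fails.** There are $O(b)$ pairs with $\tau_{\gamma,k}<b$. By (L3), $\dim HF^{(a,b)}(K')=O(b)$, uniformly in $H$. By (F1), the map
$$\iota_b:SH^{(a-\ell,b-\ell)}\to SH^{(a+\ell,b+\ell)}$$
has rank $O(b)$. By (F2), the composite
$$RFH^{(-\varepsilon,b-\ell)}\to RFH^{(-\varepsilon,\infty)}\to RFH^{(a+\ell,\infty)}$$
factors through $\iota_b$. The kernel of its second arrow has dimension at most $\dim RFH^{(-\varepsilon,a+\ell)}<\infty$. So the first arrow has rank $O(b)$, and $\Gamma_+\le1$.

**Step 5: (B) fails.** Suppose $W\subset T^*Q$ is fibrewise star-shaped. Given a linearized trajectory, take the Maslov index of the image of the vertical space relative to the vertical distribution [RS]. This index is homotopy invariant. Up to errors bounded in terms of $n$, it is additive under concatenation and equals each degree in which a closed orbit has nonzero local homology.

The linearized flow of $K'$ at one of our points is homotopic to a concatenation of four paths:

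- a rank-one shear coming from $\Psi$;
- the linearized flow of $L$, starting at a point of $Z$;
- a rank-one shear coming from $h''$;
- the linearized lifted Reeb flow along $\gamma$, for time $\eta+kT$.

The shears have bounded index, whatever their size. So does the second path, since $Z$ is compact. By additivity up to bounded error, the last path has index $k\Delta_\gamma+O(1)$ for some real number $\Delta_\gamma$. Its index is independent of $r_0$, by fibrewise scaling.

Hence the pair $(\gamma,k)$ contributes only in degrees $j$ with $|j-k\Delta_\gamma|\le C$, where $C$ is independent of $H$, $b$ and $k$. For $j>C$ this forces $\Delta_\gamma>0$, so only boundedly many pairs contribute. Thus $\iota_b$ has rank at most $C'$ in each degree $j>C$, with $C'$ independent of $j$ and $b$.

Letting $b\to\infty$, we find that $SH_j\to SH_j^{(a+\ell,\infty)}$ has rank at most $C'$. By (F3),
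$$\dim H_j(\Lambda Q)\le C'+\dim SH^{(-\infty,a+\ell)}\qquad(j>C).$$
So (B) fails. ∎

## 4. Germs of finite type

We bound $\mu$ in terms of the exponent $N$, and then bound the exponent uniformly in $k$.

**Lemma 4.** *If a symplectic germ satisfies $|B(z)-z|\ge c|z|^N$, with $N\ge1$, then $\mu(B)\le N^d$.*

**Proof.** Choose a linear symplectic identification of $(\mathbb R^d\times\mathbb R^d,-\omega\oplus\omega)$ with $T^*\mathbb R^d$. Arrange that the diagonal is the zero section and that the fibres are transverse to the graph of $DB(0)$. Near $0$, the graph of $B$ is then the graph of $df$, for a *generating function* $f$. Fixed points correspond to critical points, and nondegenerate ones to nondegenerate ones. The hypothesis becomes $|df(q)|\ge c'|q|^N$.

Let $g$ be the Taylor polynomial of $f$ of degree $N+1$. Then $|df-dg|=O(|q|^{N+1})$. So the functions $f+\nu(g-f)$, $0\le\nu\le1$, generate symplectic germs with a uniformly isolated fixed point. By (L1) we may replace $f$ by $g$.

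Adding a generic small linear function makes $g$ Morse. By Bézout's theorem it then has at most $N^d$ critical points. Apply (L2). ∎

Let $J\subset\mathbb R[[z]]$ be an ideal, where $z=(z_1,\dots,z_d)$. Choose smooth germs $g_i$ whose Taylor series generate $J$. Let $\mathcal L(J)$ be the least integer $N\ge0$ such that $\sum|g_i(z)|\ge c|z|^N$ near $0$ for some $c>0$. Put $\mathcal L(J)=\infty$ if there is no such $N$.

Formal relations hold between smooth representatives up to flat errors, so $\mathcal L(J)$ does not depend on the choices. It does not increase when $J$ is enlarged, and $\mathcal L(JJ')\le\mathcal L(J)+\mathcal L(J')$.

The proof of the next lemma adapts the scheme of Greenberg's approximation theorem [Gr] to families.

**Lemma 5.** *Let $\mathcal R$ be a Noetherian $\mathbb R$-algebra and $I\subset\mathcal R[[z]]$ an ideal. For an $\mathbb R$-algebra homomorphism $s:\mathcal R\to\mathbb R$, let $I_s\subset\mathbb R[[z]]$ be the image of $I$. Then the finite values of $\mathcal L(I_s)$ are bounded.*

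**Proof.** The ring $\mathcal R[[z]]$ is Noetherian. If the lemma fails, choose $I$ maximal among the ideals for which it fails. For each $v\notin I$ there is then $N(v)\ge1$ such that
$$\mathcal L\big(I_s+(v_s)\big)\le N(v)\quad\text{whenever }\mathcal L(I_s)<\infty.\tag{4}$$

*Reductions.* The ideal $I$ is prime. Otherwise there are $v,v'\notin I$ with $(I+(v))(I+(v'))\subset I$, and every finite $\mathcal L(I_s)$ is at most $N(v)+N(v')$.

Next, the constant term $v=g(0)$ of any $g\in I$ lies in $I$. Suppose not. If $s(v)\ne0$, then $\mathcal L(I_s)=0$. If $s(v)=0$, then (4) bounds $\mathcal L(I_s)$ whenever it is finite. This contradicts the choice of $I$.

Put $\mathfrak p=I\cap\mathcal R$. It is finitely generated, so $\mathfrak p[[z]]\subset I$. Any $s$ not vanishing on $\mathfrak p$ has $\mathcal L(I_s)=0$. We may therefore replace $\mathcal R$ by $\mathcal R/\mathfrak p$. Now $\mathcal R$ is a domain and $I\subset(z)$.

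*A Jacobian criterion.* Let $e$ be the height of $I$. We claim that there are $g_1,\dots,g_e\in I$, an $e\times e$ minor $\delta\notin I$ of $(\partial g_i/\partial z_j)$, and $u\notin I$, such that
$$uI\subset(g_1,\dots,g_e).\tag{5}$$
We recall the classical argument; see [Mat] for the commutative algebra.

The localization $\mathcal O=\mathcal R[[z]]_{(z)}$ is regular of dimension $d$. It contains its residue field $\mathbb F=\operatorname{Frac}\mathcal R$. The domain $D=\mathcal O/I\mathcal O$ has dimension $d-e$. Let $y_1,\dots,y_{d-e}\in\mathcal O$ represent a system of parameters of $D$.

Suppose the gradients of the elements of $I$ have rank less than $e$ over $\operatorname{Frac}D$. Then there is a nonzero $(a_j)\in D^d$ such that $\partial=\sum a_j\,\partial/\partial z_j$ kills $I$ and every $y_i$. It defines a derivation of $D$, and of the completion $\widehat D$. The ring $\widehat D$ is finite over its subring $\mathbb F[[y]]$, on which $\partial$ vanishes.

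Let $p$ be a nonzero polynomial over $\mathbb F[[y]]$ of least degree with $p(z_j)=0$ in $\widehat D$. Then $p'(z_j)\ne0$, since the characteristic is zero, and $p'(z_j)a_j=0$. As $\widehat D$ is flat over the domain $D$, this forces $a_j=0$ for each $j$, a contradiction.

So some $g_1,\dots,g_e\in I$ have independent gradients modulo $I$, which gives $\delta$. They are then independent in the cotangent space of the $e$-dimensional regular local ring $\mathcal O_{I\mathcal O}$. Hence they generate its maximal ideal, which gives (5).

*Newton's method.* Put $N=N(u\delta)$. By the choice of $I$, there is $s$ with $2N<\mathcal L(I_s)<\infty$. Extend $g_1,\dots,g_e$ to a list $g$ of generators of $I$. Use the same letters for smooth representatives of the specializations at $s$.

Along some sequence of nonzero points $x\to0$, we have $|g(x)|=o(|x|^{2N})$. By (4), both $|u(x)|$ and $|\delta(x)|$ are at least $c|x|^N$ along this sequence.

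Let $M_x$ be the Jacobian block at $x$ with determinant $\delta(x)$. Then $\|M_x^{-1}\|=O(|x|^{-N})$. Vary only the $e$ corresponding coordinates, and consider the map
$$x'\mapsto x'-M_x^{-1}(g_1,\dots,g_e)(x').$$
It is $\frac12$-Lipschitz on a ball of radius $c'|x|^N$ about $x$, and it moves $x$ by $o(|x|^N)$. So it has a fixed point $x'$, which satisfies
$$g_1(x')=\dots=g_e(x')=0,\qquad|x'-x|=o(|x|^N).$$
If $e=0$, simply take $x'=x$.

It follows that $|x'|\sim|x|$ and $|u(x')|\ge c''|x'|^N$. By (5), $u(x')g(x')=O(|x'|^j)$ for every $j$. The same therefore holds for $g(x')$. Thus $\mathcal L(I_s)=\infty$, a contradiction. ∎

**Proposition 6.** *For any symplectic germs $A,P$ at $0$, the numbers $\mu(AP^k)$ are bounded on the set of $k\ge0$ for which $AP^k$ has finite type.*

**Proof.** We use the Noetherian algebra of quasipolynomials, as Seigal and Yakovenko [SY] do in their proof of Arnold's theorem on complex intersection multiplicities.

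Let $\mathcal R$ be the $\mathbb R$-algebra of sequences in $k$ generated by $k$, $\operatorname{Re}\zeta^k$ and $\operatorname{Im}\zeta^k$, where $\zeta$ runs over the eigenvalues of $DP(0)$. It is finitely generated, hence Noetherian.

Composition with $P$ acts linearly on jets of any fixed order. Its eigenvalues there are products of the numbers $\zeta$. By the Jordan normal form, every Taylor coefficient of $P^k$, as a function of $k$, lies in $\mathcal R$. The same is then true for $AP^k$.

Let $I\subset\mathcal R[[z]]$ be generated by the components of $AP^k(z)-z$. Apply Lemma 5 to the evaluations at integers $k$. All the germs $AP^k$ of finite type admit a common exponent $N$. By Lemma 4 they satisfy $\mu(AP^k)\le N^d$. ∎

Propositions 3 and 6 prove Theorem 1(a).

## 5. Isometries

**Lemma 7.** *Let $B$ be a symplectic germ with an isolated fixed point. Suppose $B$ preserves a symplectic submanifold germ $V$, and $T_0V$ contains the generalized $1$-eigenspace of $DB(0)$. Then $\mu(B)=\mu(B|_V)$.*

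**Proof.** Choose Darboux coordinates $(v,w)\in V\oplus V^\omega$ in which $V$ is linear. The map $M=DB(0)|_{V^\omega}$ has no eigenvalue $1$. Put $B'=B|_V\times M$.

The germ $(B')^{-1}B$ is tangent to the identity and fixes $V$ pointwise. Multiplying its generating function by $\nu\in[0,1]$ gives germs $U_\nu$ with the same two properties. The family $B'U_\nu$ joins $B'$ to $B$, and each member restricts to $B|_V$.

The second component of $B'U_\nu(v,w)$ is $Mw+o(|w|)$ as $(v,w)\to0$, uniformly in $\nu$. So all nearby fixed points lie in $V$, and $0$ is uniformly isolated. Apply (L1). ∎

**Proposition 8.** *Suppose $\varphi$ preserves a Riemannian metric, and let $\gamma$ be a closed invariant orbit. Then $\mu(B_{\gamma,k})$ takes finitely many values on the set of $k\ge1$ for which the fixed point is isolated.*

**Proof.** We sort the iterates into finitely many families, as in [GM, GT].

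The closure $\mathcal G$ of $\{\varphi^j\}_{j\in\mathbb Z}$ in the isometry group is a compact abelian Lie group preserving $\alpha$. Let $\mathcal G\times\mathbb R$ act on $\Sigma$ by $(g,t)\mapsto gR^t$, and let $\mathcal S$ be the stabilizer of $\gamma(0)$. By (1), the elements $s\in\mathcal S$ give commuting germs $B(s)$. The projection $\pi:\mathcal S\to\mathbb R$ is proper.

Let $E(s)$ be the generalized $1$-eigenspace of $DB(s)(0)$. These linear maps commute, so the complexification of $E(s)$ is a sum of joint generalized eigenspaces. Hence only finitely many subspaces occur. Fix one of them, $E$. It suffices to show that $\mu(B(s))$ is the same for all $s$ with $E(s)=E$, $\pi(s)>0$ and an isolated fixed point.

Let $\mathcal S_E\subset\mathcal S$ be the closed subgroup acting unipotently on $E$. The group $\mathcal S_E\cap\ker\pi$ is compact, so it acts trivially on $E$. Its fixed set in $\Sigma$ is a Reeb-invariant submanifold. In the coordinates (1), this set is the product of an interval with a symplectic submanifold germ $V$. The germ $V$ is $\mathcal S$-invariant, and $E\subset T_0V$.

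On $V$, the action of $\mathcal S_E$ factors through the closed subgroup $\pi(\mathcal S_E)\subset\mathbb R$. Write this action as $t\mapsto C_t$. For $s$ as above and $t=\pi(s)$, Lemma 7 gives $\mu(B(s))=\mu(C_t)$.

Suppose $t/q\in\pi(\mathcal S_E)$ for a positive integer $q$. Then $C_{t/q}$ has an isolated fixed point, because its $q$th power does. Its generalized $1$-eigenspace contains $E$ and is contained in that of $C_t$, which is $E$. By (L4),
$$\mu(C_t)=\mu(C_{t/q}).$$

If $\pi(\mathcal S_E)=t_0\mathbb Z$ with $t_0>0$, this gives $\mu(B(s))=\mu(C_{t_0})$.

Otherwise $\pi(\mathcal S_E)=\mathbb R$, and $C_t$ is the flow of a vector field $X$. By (2), there are $t_0>0$ and a neighbourhood of $0$ in which the fixed points of $C_{t'}$ are the zeros of $X$ for all $0<t'\le t_0$. Taking $q$ large and using (L1), we again get $\mu(B(s))=\mu(C_{t_0})$. ∎

Propositions 3 and 8 prove Theorem 1(b).

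**Applications.** Case (b) recovers the Finsler and exact magnetic statements [MN, Corollary 1.3 and Theorem 1.7].

A Finsler isometry $f$ preserves the Riemannian cometric obtained by averaging $p(v)^2$ over each Finsler unit ball. A symmetry $f$ of a Tonelli Hamiltonian $H$ preserves the cometric $\partial_p^2H(q,0)$. In both cases the cotangent lift of $f$ preserves a Sasaki metric, and hence a metric on any invariant hypersurface.

In the magnetic case at energy $e>c_0$, choose a primitive $\vartheta$ of the magnetic form with $H(q,-\vartheta_q)<e$. Average it over the compact closure of the powers of $f$. Convexity preserves the inequality. Translation by $\vartheta$ then carries the energy level equivariantly to a fibrewise star-shaped hypersurface in the standard $T^*Q$.

## 6. Failure of the general local bound

Functions of $|z_1|^2$ and $|z_2|^2$ on $\mathbb C^2$ Poisson commute. For two such functions $F$ and $G$, the maps $A=\phi_F^1$ and $P=\phi_G^1$ therefore commute, and
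$$AP^k=\phi^1_{F+kG}.$$
In the examples below, all Hessians vanish at $0$. By (2), the fixed points of each of these maps near $0$ are the critical points of its Hamiltonian, so (L5) applies.

**A polynomial example.** Take
$$F=(|z_1|^2-2|z_2|^2)(2|z_1|^2-|z_2|^2),\qquad G=|z|^6 .$$
Since $|dF|\ge c|z|^3$, (L1) gives $\mu(AP^k)=\mu(A)$ for every $k$. The set $\{F\le0\}$ is a cone over $T^2\times[0,1]$. Thus $\mu(AP^k)=3$, whereas $\mu(P)=1$.

This contradicts [MN, Theorems 5.4 and 5.14], which identify the two local homologies for large $k$. Their argument assumes a positive lower bound for $\|DP-I\|$ near $0$, which is impossible when $DP(0)=I$. So that argument fails even for analytic germs.

**Proof of Theorem 2.** Call a smooth function $[0,1]\to[0,1]$ a *bump* if it is supported in $(0,1)$, equals $1$ on an interval, and has no critical values other than $0$ and $1$.

Choose bumps $\beta_j$ supported in disjoint intervals that converge to $0$. Choose increasing integers $k_j$ with $\|\beta_j\|_{C^j}/k_j\le2^{-j}$.

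Given $N_j$, let $\chi_j$ be a sum of $N_j$ bumps supported in disjoint intervals inside $\{\beta_j=1\}$. Choose an irrational $\epsilon_j\in(0,1/k_j)$ with $2\epsilon_j\|\chi_j\|_{C^j}\le2^{-j}$. Set
$$g=\sum_j\Big(\big(\tfrac1{k_j}-\epsilon_j\big)\beta_j+2\epsilon_j\chi_j\Big).$$
This function is smooth and nonnegative, and it vanishes at $0$ and $1$. Its nonzero critical values are the irrational numbers $1/k_j\pm\epsilon_j$. So every $1/k$ is a regular value. The set $\{g\le1/k_j\}$ has at least $N_j+1$ components.

On $\mathbb C^2\setminus\{0\}$ put $u=e^{-1/|z|^2}$ and $\theta=|z_1|^2/|z|^2$. Define
$$F=-u,\qquad G=u\,g(\theta)+u^2 .$$
Both functions extend smoothly to $0$ and are flat there. Cut them off radially outside the unit ball.

The origin is an isolated critical point of $F$ and of $G$, since $\partial_uF=-1$ and $\partial_uG>0$. For $k\ge1$,
$$F+kG=u\big(kg(\theta)-1+ku\big).$$
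At a nonzero critical point near the origin, $kg(\theta)-1+2ku=0$ and $g'(\theta)\,d\theta=0$. Suppose a sequence of such points tends to $0$. Any limit $\theta_*$ of their $\theta$-values has $g(\theta_*)=1/k$, so $0<\theta_*<1$. Since $d\theta\ne0$ where $0<\theta<1$, we get $g'(\theta_*)=0$. This is impossible, so $0$ is an isolated critical point of every $F+kG$.

Near the origin,
$$\{F+kG\le0\}=\{0\}\cup\{g(\theta)\le1/k-u\}.$$
Since $1/k$ is a regular value, this set is locally homeomorphic to the cone over
$$Y_k=\{z\in S^3:g(\theta(z))\le1/k\}.$$
The space $Y_{k_j}$ has at least $N_j+1$ components. By (L5),
$$\mu(AP^{k_j})\ge\dim\widetilde H_0(Y_{k_j})\ge N_j.\qquad∎$$

**What remains.** In this example $AP^k$ also fixes the circle $\{z_1=0,\ u=1/(2k)\}$ for large $k$. These circles tend to $0$, so the example does not contradict the statement of Merry and Naef. It shows that isolation of each fixed point separately cannot give the required bound.

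By Propositions 3 and 6, any counterexample to their statement must have a closed invariant orbit $\gamma$ with $\mu(B_{\gamma,k})\to\infty$ along a sequence of infinitely degenerate return germs. I have not been able to exclude this.
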